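\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[a4paper,margin=3cm]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\tPP}{\tilde{\mathbb{P}}}
\newcommand{\oC}{\overline{C}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\reg}{\mathrm{reg}}
{\theorembodyfont{\rmfamily}
  \newtheorem{example}{Example}[section]}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{theorem}[example]{Theorem}
\newcommand{\proof}{\noindent\textbf{Proof:}\ }
\newcommand{\proofend}{\hfill$\square$\medskip\par}

\begin{document}
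\noindent{\LARGE\bf On the Brauer group of nodal double solids}\\[2ex]
Claude. Autonomous unpublished manuscript\\[4ex]
{\bf Abstract}\\[1ex]
{\small Let $V$ be the double cover of $\PP_3$ branched along a nodal surface of
degree $b$, and let $\tV$ be its resolution. We prove that every finite abelian
group occurs as the torsion of $H^3(\tV,\ZZ)$, in combination with any prescribed
defect. The equations of $V$ and the generators of the group are explicit. The
same groups occur for nodal hypersurfaces in $\PP_4$. We also show that the least
number of nodes for which the torsion of a double solid is not killed by $2$ is
$b^3/8+O(b^2)$. Below this threshold the torsion is determined by the defect and
the code of the branch surface.}

\setcounter{section}{-1}
\section{Introduction}

Let $B=\{f=0\}\subset\PP_3(\CC)$ be a surface of even degree $b$ whose
singularities are $\mu$ nodes, and let $V=\{w^2=f\}$ be its \emph{double solid}.
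Blowing up the nodes of $V$ gives a smooth projective threefold $\tV$. It is a
double cover of the blowup $\tPP_3$ of $\PP_3$ in the nodes of $B$, and we write
$\tau$ for the covering involution. By Clemens \cite{clemens}, the group
$H^2(\tV,\ZZ)=\Pic\tV$ is free of rank $1+\mu+d$, where $d$ is the \emph{defect}
of $V$. Thus the class group $\Cl V$ has rank $1+d$, and $d=0$ means that $V$ is
factorial. The Betti numbers of $\tV$ depend only on $b$, $\mu$ and $d$. To know
the integral cohomology groups one needs in addition the finite group
\[
   \Br\tV\cong\Tors H^3(\tV,\ZZ),
\]
the birational invariant of Artin and Mumford \cite{am}.

Endra\ss\ related this group to the \emph{code} $\oC_B$, the $\FF$ vector space of
all strictly or weakly even sets of nodes of $B$. He proved
\cite[lemma 1.2]{endrass} that
\begin{equation}\label{eq:code}
   \dim_{\FF}\oC_B=d+\dim_{\FF}(\Br\tV)[2],
\end{equation}
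and he determined all quartics which give rise to $2$-torsion. Further examples
with $2$-torsion come from symmetric determinantal sextics and octics
\cite{amg,ikp,ks,kuznetsova}. Formula (\ref{eq:code}) does not see odd torsion,
and it does not distinguish $\ZZ/2$ from $\ZZ/4$. Little is known about such
classes. Nodal threefolds with torsion of order $3$, $4$ and $5$ arise as
Jacobians of genus one fibrations \cite{dg,schimannek1}, and Schimannek
\cite{schimannek2} has used conifold transitions to find two octic double solids
with $3$-torsion and two nodal quintics with $2$-torsion. These constructions are
tied to small orders. As far as we know, it was open whether the order of a
Brauer class on a nodal double solid, or on a nodal hypersurface in $\PP_4$, can
be arbitrarily large.

We show that there is no restriction at all: \emph{for every finite abelian group
$A$ and every $d\geq0$ there is a nodal double solid with defect $d$ and
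$\Br\tV\cong A$}. The degree $b$ can be any sufficiently large multiple of
$2|A|$. Our branch surfaces have the form $Q^2=4N$. Here $N$ is a norm from an
abelian cover of $\PP_3$ with group $A$, and $Q$ is general subject to congruences
along the branch divisor of that cover. The congruences, which involve Dickson
polynomials, remove the ramification of the Brauer classes and create only nodes.
Producing unramified classes by arranging that the residues of symbols vanish is a
method due to \cite{am} and \cite{cto}. The work here lies in doing so on a nodal
double solid and in computing the whole group.

Section 1 describes the Picard and Brauer groups of an open part of such a double
solid by means of a Lefschetz theorem. Section 2 contains the construction and
the main result (theorem \ref{thm:main}). In section 3 we transfer it to
hypersurfaces in $\PP_4$ (theorem \ref{thm:p4}). We then ask how many nodes are
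needed before (\ref{eq:code}) ceases to describe all the torsion, and we find the
asymptotically exact answer $b^3/8$ (theorem \ref{thm:threshold}).

\section{Hyperplane sections}

All varieties are complex and quasi-projective. We use the following standard
facts on the Brauer group of a smooth connected variety $X$, see
\cite[ch.~1, 3 and 4]{cts}.
\begin{itemize}
\item[B1)] $\Br X$ is the subgroup of $\Br\CC(X)$ consisting of the classes whose
  residue $\partial_D\in H^1(\CC(D),\QQ/\ZZ)$ vanishes for every prime divisor
  $D\subset X$. If $D$ is smooth, then the residue of a class in
  $\Br(X\setminus D)$ lies in $H^1(D,\QQ/\ZZ)$. Residues commute with pullback
  along divisors of ramification index $1$.
\item[B2)] The residue of the symbol $(g,h)_n$ along $D$ is the class of
  $g^{v_D(h)}/h^{v_D(g)}$ in $\CC(D)^*$ modulo $n$-th powers.
\item[B3)] The sequence $0\to\Pic X/n\to H^2(X,\ZZ/n)\to(\Br X)[n]\to0$ is exact.
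\item[B4)] For a field $K\supset\CC$, every element of $\Br K[t,t^{-1}]$ has the
  form $\beta+(g,t)_n$ with $\beta\in\Br K$ and $g\in K^*$.
\end{itemize}
The exceptional quadrics of $\tV$ are simply connected, so B1 gives
$\Br\tV=\Br V_{\reg}$. The same holds for any nodal threefold.

We also use the Lefschetz theorem of Deligne and Goresky--MacPherson
\cite[part II, 1.1]{gm}.
\begin{itemize}
\item[L)] Let $X$ be smooth and connected of dimension $m$, and let
  $\varphi\colon X\to\PP_M$ be a morphism with finite fibres, not necessarily
  proper. Let $L_\varepsilon$ be the $\varepsilon$-neighbourhood of a hyperplane
  $L$. Then the pair $(X,\varphi^{-1}L_\varepsilon)$ is $(m-1)$-connected for
  small $\varepsilon>0$. If $L$ is general, so is the pair $(X,\varphi^{-1}L)$.
\end{itemize}
Bertini's theorem will be applied in the following form. If the members of an
affine space of sections of a vector bundle on a smooth variety take every value
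at every point, then the general member is transversal to the zero section.

\begin{lemma}\label{lem:lefschetz}
In the situation of {\rm L}, let $m=4$ and let $X'=\varphi^{-1}L$ for a general
hyperplane $L$. If $\Pic X$ and $\Pic X'$ are finitely generated, then restriction
induces isomorphisms $\Pic X\cong\Pic X'$ and $\Br X\cong\Br X'$.
\end{lemma}
\proof By L, restriction is bijective on $H^2$ with any coefficients. In
particular $H^2(X,\ZZ)\to H^2(X',\ZZ)$ is an isomorphism of mixed Hodge
structures \cite{deligne}. Call an integral class a Hodge class if its complex
image lies in $W_2\cap F^1$. We claim that $c_1$ identifies $\Pic X$ with the
group of Hodge classes, and likewise for $X'$.

By B3 the kernel of $c_1$ lies in $\bigcap_n n\Pic X=0$. Let $c$ be a Hodge
class. Rationally it lifts to a Hodge class on a smooth compactification of $X$,
so $nc=c_1(\mathcal{L})$ for some $n>0$ and some line bundle $\mathcal{L}$. By B3,
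$\mathcal{L}$ is an $n$-th power. Hence $c$ is the sum of a Chern class and a
torsion class. A torsion class is the Bockstein image of an element of some
$H^1(X,\ZZ/n')$, so it is the Chern class of a torsion line bundle. This proves
the claim, and hence the assertion on Picard groups. The assertion on Brauer
groups follows from B3. \proofend

Now fix a squarefree form $y$ on $\PP_3$ with $0<\deg y<b/2$, and put
$U=\PP_3\setminus\{y=0\}$. Call a form $N$ of degree $b$ \emph{admissible} if it
is squarefree and prime to $y$, and if outside a finite set the surface
$S=\{N=0\}\cap U$ is smooth or has two smooth branches crossing transversally.
Let $N$ be admissible, let $Q_0$ be any form of degree $b/2$, and put
\begin{equation}\label{eq:V}
   Q=Q_0+yQ_1,\qquad f=Q^2-4N,\qquad V=\{u^2-Qu+N=0\},
\end{equation}
where $Q_1$ is a general form of degree $b/2-\deg y$. The substitution $w=2u-Q$
shows that $V\subset\PP(1,1,1,1,b/2)$ is the double cover branched along
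$B=\{f=0\}$. Let $V_U$ be the part of $V$ over $U$, and let $V^\circ$ be the
smooth locus of $V_U$.

In the total space of $\OO_U(b/2)^{\oplus2}$ consider the irreducible fourfold
\[
   W=\{uv=N\}.
\]
The section $u+v-Q_0$ and the products of $y$ with the monomials of degree
$b/2-\deg y$ define a morphism $\varphi\colon W\to\PP_M$. Its fibres are finite,
since the image of a point determines first the point of $U$ below it and then
$u+v$ and $uv$. The preimage of a general hyperplane is $\{u+v=Q\}\cong V_U$.

\begin{lemma}\label{lem:interior}
The singular points of $B\cap U$ are nodes. They are the points of $\sing S$ at
which $Q$ vanishes.
\end{lemma}
\proof The singular locus of $W$ is given by $u=v=0$ over $\sing S$. Outside a
finite set it is a smooth curve, along which $W$ is locally the product of
$\{uv=x_1x_2\}$ and a line. A general hyperplane section is smooth on $W_{\reg}$,
avoids the finite set and meets the curve transversally. So $V_U$ has only nodes,
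at the points stated, and the same follows for $B\cap U$. \proofend

Choose a general linear form $\ell$. For a form $h$ write
$\bar h=h/\ell^{\deg h}$, and put $\bar u=u/\ell^{b/2}$. Let $K=\CC(\PP_3)$, let
$S_0,\ldots,S_d$ be the components of $S$, and define
\[
   \Gamma=\ker\Bigl(H^1(U,\QQ/\ZZ)\longrightarrow
          \bigoplus_{i=0}^d H^1(\CC(S_i),\QQ/\ZZ)\Bigr).
\]

\begin{proposition}\label{prop:open}
Assume that $B$ is nodal. Then $\Pic V^\circ$ has rank $d$, and there is an exact
sequence
\[
   0\longrightarrow\Br U\longrightarrow\Br V^\circ
    \overset{\rho}{\longrightarrow}\Gamma.
\]
If $n$ divides $b/2$ and $\chi\in\Gamma$ is the character defined by an $n$-th
root of $g\in K^*$, then $(g,\bar u)_n$ lies in $\Br V^\circ$ and has image $\chi$.
\end{proposition}
\proof The open set $W'=\{u\neq0\}$ of $W_{\reg}$ is the complement of the zero
section in a line bundle over $U$. So $\Pic W'$ is a quotient of the finite group
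$\Pic U$. The complement of $W'$ in $W_{\reg}$ consists of prime divisors
$D_0,\ldots,D_d$, where $\CC(D_i)$ is purely transcendental over $\CC(S_i)$, and
$u$ vanishes simply on each of them. A unit on $W'$ is the product of a power
$u^j$ and a homogeneous rational function without zeros or poles on $U$. Its
divisor on $W_{\reg}$ is $j\sum D_i$, and the value $j=\deg y$ occurs. Hence
$\Pic W_{\reg}$ is finitely generated of rank $d$. The group $\Pic V^\circ$ is a
quotient of $\Pic\tV$, so it is finitely generated as well. By lemma
\ref{lem:lefschetz} it has rank $d$, and we may prove the remaining statements for
$W_{\reg}$ in place of $V^\circ$.

Let $\alpha\in\Br W_{\reg}$. The generic fibre of $W'\to U$ has coordinate ring
$K[\bar u,\bar u^{-1}]$, so $\alpha=\beta+(g,\bar u)_n$ by B4. Let
$\rho(\alpha)\in H^1(K,\QQ/\ZZ)$ be the character defined by $g$. It is the
residue of $\alpha$ at the point $\bar u=0$ of the line over $K$. Thus it is
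additive in $\alpha$ and does not depend on $\ell$.

Let $D\subset U$ be a prime divisor, and take $\ell$ nonzero on $D$. The preimage
of $D$ in $W'$ has function field $\CC(D)(\bar u)$. The residue of $\alpha$ along
it is the sum of $\partial_D\beta$ and the class of $\bar u^{-v_D(g)}$. It
vanishes only if $n$ divides $v_D(g)$ and $\partial_D\beta=0$. Hence
$\rho(\alpha)\in H^1(U,\QQ/\ZZ)$. Taking $D=S_i$, we see moreover that the residue
of $\alpha$ along $D_i$ is the restriction of $\rho(\alpha)$ to $\CC(D_i)$. So
$\rho(\alpha)\in\Gamma$. If $\rho(\alpha)=0$, then $\alpha=\beta$ lies in $\Br U$.
The map $\Br U\to\Br W_{\reg}$ is injective because $\CC(W)=K(\bar u)$.

In the last statement, both $g$ and $\bar u$ have order divisible by $n$ along
every prime divisor of $W'$. The residues along the $D_i$ vanish since
$\chi\in\Gamma$. \proofend

\section{Generators of $\Br\tV$}

Let $A=\ZZ/n_1\oplus\cdots\oplus\ZZ/n_k$ with all $n_j\geq2$. For the trivial
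group take $k=1$ and $n_1=1$. Put $n=|A|$. Fix $d\geq0$ and an even integer
$g\geq\max(4,2d+2)$, write $g=g_0+\cdots+g_d$ with all $g_i\geq2$, and let $b=ng$.
We now construct $y$, $N$ and $Q$, in this order.

Let $y_1,\ldots,y_k$ be general forms of degrees $n_1,\ldots,n_k$ in
$x=(x_0,\ldots,x_3)$, and let $y$ be their product. Then $\deg y\leq n<b/2$. The
surfaces $Y_j=\{y_j=0\}$ are smooth and cross normally. For
$I\subseteq\{1,\ldots,k\}$ put
\[
   n_I=\prod_{i\in I}n_i,\qquad Y_I=\bigcap_{i\in I}Y_i,\qquad
   Y_I^\circ=Y_I\setminus\bigcup_{j\notin I}Y_j.
\]
The complete intersection
\[
   Z=\{t_1^{n_1}=y_1,\ \ldots,\ t_k^{n_k}=y_k\}\subset\PP_{3+k}
\]
is a smooth connected threefold. The projection $p\colon Z\to\PP_3$ is a Galois
cover with group $A$, acting on the $t_j$ by roots of unity, and it is \'etale
over $U$.

Let $G_0,\ldots,G_d$ be general forms in $(x,t)$ of degrees $g_0,\ldots,g_d$, and
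let $G$ be their product. Given $I$, set $t_i=0$ in $G$ for all $i\in I$, and let
$N_I$ be the product of the conjugates of the result under
$\bigoplus_{j\notin I}\ZZ/n_j$. Then $N_I$ has degree $b/n_I$ and belongs to the
polynomial ring
\[
   R_I=\CC\bigl[x,\ t_j^{n_j}\ (j\notin I)\bigr].
\]
For $j\notin I$ we have $N_I|_{t_j=0}=N_{I\cup\{j\}}^{\,n_j}$. Substituting $y_j$
for $t_j^{n_j}$ turns a homogeneous element of $R_I$ into a form on $\PP_3$, which
we denote by the same letter. Put $N=N_\emptyset$. This is the norm of $G$.

\begin{lemma}\label{lem:norm}
\begin{itemize}
\item[i)] $N$ is admissible. The surface $S$ has $d+1$ components $S_i$, and $p$
  maps $T_i=\{G_i=0\}\cap p^{-1}(U)$ birationally onto $S_i$.
\item[ii)] $N$ does not vanish identically on any component of any $Y_I$. On each
  $Y_j$ there are only finitely many singular points of the surface $\{N=0\}$.
\end{itemize}
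\end{lemma}
\proof i) Call a pair $(i,z)$ with $0\leq i\leq d$ and $z\in Z$ a marked point
over $p(z)$. Near a point of $U$, the form $N$ is a product of local factors, one
for each marked point over it. Since $g_i\geq2$, the values $G_i(z)$ at any three
distinct marked points can be prescribed independently. For $r=1,2,3$, the
$r$-tuples of distinct marked points over a common point of $U$ form an \'etale
cover of $U$. Bertini's theorem on these covers shows that each local factor
defines a smooth surface, that any two of these surfaces meet transversally, and
that three of them meet at only finitely many points. The $T_i$ are irreducible.
This proves i), except that $N$ is prime to $y$, which is contained in ii).

ii) A general $G_i$ vanishes on no component of $p^{-1}(Y_I)$, which gives the
first assertion. The surface $Z\cap\{t_j=0\}$ is \'etale over $Y_j^\circ$. So, as
in i), over all but finitely many points of the curve $Y_j\cap\{N=0\}$ there is
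just one marked point $(i,z)$ with $G_i(z)=0$. Since $\OO_Z(g_i)$ is very ample,
after discarding finitely many more points we may assume that $dG_i$ does not
vanish on $\partial/\partial t_j$ at $z$. Here we use local coordinates
$(t_j,z_1,z_2)$ on $Z$ and $(y_j,z_1,z_2)$ on $\PP_3$, and for $n_j\geq2$ this
vector spans the kernel of $dp$. On the axis $z_1=z_2=0$ the function $G_i$ is
then $t_j$ times a unit, and so $N$ is $y_j$ times a unit. Hence $dN\neq0$. For
$n_j=1$ the same conclusion follows from the smoothness of $\{G_i=0\}$. \proofend

The Dickson polynomials $D_m(r,M)$ are defined by
\[
   D_m(a+a',aa')=a^m+a'^m.
\]
They satisfy $D_m(r,0)=r^m$ and $D_l(D_m(r,M),M^m)=D_{lm}(r,M)$. The Chebyshev
polynomial $C_m(s)=D_m(s,1)$ has $m-1$ distinct critical points. They are
therefore nondegenerate, and the critical values are $\pm2$.

By descending induction on $I$ we choose homogeneous elements $r_I\in R_I$ of
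degree $b/(2n_I)$ such that
\[
   r_I|_{t_j=0}=D_{n_j}\bigl(r_{I\cup\{j\}},N_{I\cup\{j\}}\bigr)
   \qquad\text{for all }j\notin I.
\]
This is possible for the following reason. On $t_i=t_j=0$ the prescriptions for
$i$ and for $j$ both become $D_{n_in_j}(r_{I\cup\{i,j\}},N_{I\cup\{i,j\}})$. So
they assign consistent coefficients to those monomials of $R_I$ in which some
$t_j$, $j\notin I$, is missing. We remain free to add to $r_I$ the product of
$\prod_{j\notin I}t_j^{n_j}$ with any form in $x$ of degree
\[
   \frac g2\prod_{j\notin I}n_j-\sum_{j\notin I}n_j>0.
\]
At each step we take this form to be general. Finally put $Q=r_\emptyset$. The
last general form is the $Q_1$ of (\ref{eq:V}), and we define $B$ and $V$ as
there. By construction
\begin{equation}\label{eq:congruence}
   Q=D_{n_I}(r_I,N_I)\quad\text{and}\quad N=N_I^{\,n_I}\qquad\text{on }Y_I.
\end{equation}

The value of $r_I$ at any point of $Y_I^\circ$ could be varied freely. Hence for
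$I\neq\emptyset$ the following properties hold, independently of $Q_1$.
\begin{itemize}
\item[G1)] On $Y_I^\circ\setminus\{N=0\}$, each of the finitely many numbers $c$
  with $C_{n_I}(c)=\pm2$ is a regular value of the two-valued function
  $s_I=r_I/\sqrt{N_I}$. For $|I|=3$ this means that these values are not taken.
\item[G2)] If $|I|\geq2$, then $r_I$ and $N$ have no common zero on $Y_I^\circ$.
  If $|I|=1$, they have finitely many, and $dN\neq0$ at each of them.
\end{itemize}
Indeed G1 is Bertini's theorem for the sections $r_I-c\sqrt{N_I}$ on an \'etale
double cover, and G2 follows from lemma \ref{lem:norm}~ii).

\begin{proposition}\label{prop:nodal}
The surface $B$ has only nodes as singularities. If $d=0$, their number is at
most $(1-1/n)\,b^3/4+nb^2$.
\end{proposition}
\proof By lemma \ref{lem:interior} it suffices to study a singular point
$P\in B\cap Y_I^\circ$ with $I\neq\emptyset$. If $N(P)=0$, then $Q(P)=0$, and
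$r_I(P)=0$ by (\ref{eq:congruence}). Now G2 gives $df=-4\,dN\neq0$ at $P$, a
contradiction.

So $N(P)\neq0$. Near $P$ put $q=Q/\sqrt N$. Then $B$ is given by $q=q(P)=\pm2$,
and $q=C_{n_I}(s_I)$ on $Y_I$ for a suitable choice of the square roots. By G1 we
have $|I|\leq2$ and $ds_I\neq0$ at $P$. Since $P$ is singular, $s_I(P)$ is a
critical point of $C_{n_I}$. As this critical point is nondegenerate,
\[
   q-q(P)=z^2\qquad\text{on }Y_I
\]
for a local function $z$ which is part of a coordinate system on $Y_I$. Note that
adding a form $h$ to $Q_1$ adds $yh/\sqrt N$ to $q$.

Case I: $I=\{j\}$. Write $q-q(P)=z^2+y_j\psi$, so that $\psi(P)=0$. The points of
$Y_j^\circ\setminus\{N=0\}$ at which the value of $s_j$ is a critical point of
$C_{n_j}$ form a smooth curve. This curve is independent of $Q_1$ and is given
near $P$ by $y_j=z=0$. Along it, $\psi$ is the derivative of $q$ normal to $Y_j$,
and the value of this derivative at any point can be varied freely by changing
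$Q_1$. So for general $Q_1$ it has only simple zeros on the curve. Then
$y_j,z,\psi$ are local coordinates at $P$, and $P$ is a node.

Case I\!I: $I=\{i,j\}$. By G1 and G2 the set $B\cap Y_I$ is finite, and it does
not depend on $Q_1$. Use the coordinates $y_i,y_j,z$. A change of $Q_1$ alters
only one term of the $2$-jet of $q$ at $P$, namely the coefficient of $y_iy_j$,
and this coefficient can be given any value. Since the coefficient of $z^2$ is
$1$, the Hessian determinant is a polynomial of degree exactly $2$ in it. So for
general $Q_1$ the point $P$ is a node.

Now let $d=0$. For each of the $n-1$ nontrivial elements $\sigma\in A$, the curve
$\{G=\sigma G=0\}$ in $p^{-1}(U)$ has degree at most $ng^2$. Together these curves
cover $\sing S$ twice. Hence $\sing S$ has degree at most $(1-1/n)\,b^2/2$, and
by lemma \ref{lem:interior} there are at most $(1-1/n)\,b^3/4$ nodes in $U$. The
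nodes on $Y_j$ are isolated common zeros of forms of degree $b-1$, so there are
at most $n_j(b-1)^2$ of them. \proofend

The next lemma explains the purpose of the congruences (\ref{eq:congruence}).

\begin{lemma}\label{lem:boundary}
The preimage $V_j\subset V$ of $Y_j$ is reduced and irreducible. The quadratic
extension $\CC(V_j)/\CC(Y_j)$ is ramified along a curve which meets $Y_j^\circ$,
and $\bar u$ is a nonzero $n_j$-th power in $\CC(V_j)$.
\end{lemma}
\proof The surface $B$ is nodal, hence irreducible, so it does not contain $Y_j$.
By (\ref{eq:congruence}) the zero set of $r_j^2-4N_j$ on $Y_j$ lies in $B$. It is
therefore a curve. No component of this curve lies in another $Y_i$, since
$B\cap Y_i\cap Y_j$ is finite. None lies in $\{N=0\}$, by G2. So G1, with
$c=\pm2$, shows that the divisor of $r_j^2-4N_j$ is reduced. Thus the roots
$a,a'$ of $X^2-\bar r_jX+\bar N_j$ generate a quadratic extension of $\CC(Y_j)$
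which is ramified along this curve. By (\ref{eq:congruence}) the roots of
$X^2-\bar QX+\bar N$ are $a^{n_j}$ and $a'^{\,n_j}$. They are conjugate, and they
are distinct because $Y_j\not\subset B$. Hence $\CC(V_j)=\CC(Y_j)(a)$ with
$\bar u=a^{n_j}$. \proofend

\begin{theorem}\label{thm:main}
Let $A$ be a finite abelian group and let $d\geq0$. For every even integer
$g\geq\max(4,2d+2)$ there is a nodal surface $B\subset\PP_3$ of degree $b=g|A|$
whose double solid has defect $d$ and satisfies
\[
   \Tors H^3(\tV,\ZZ)\cong\Br\tV\cong A.
\]
For the surface constructed above, $\Br\tV$ is the direct sum of the cyclic groups
of order $n_j$ generated by the symbols $\alpha_j=(\bar y_j,\bar u)_{n_j}$,
$j=1,\ldots,k$.
\end{theorem}
\proof The surface $B$ is nodal by proposition \ref{prop:nodal}. The kernel of the
surjection $\Cl V\to\Pic V^\circ$ is generated by the prime divisors $V_j$. They
are multiples of the hyperplane class, so the kernel has rank $1$. By proposition
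\ref{prop:open} and lemma \ref{lem:norm}, $\Cl V$ has rank $1+d$.

Next we compute $\Gamma$. Let $\chi_j\in H^1(U,\QQ/\ZZ)$ be the character defined
by an $n_j$-th root of $\bar y_j$. The characters killed by $p^*$ form the dual of
the Galois group, which is $\bigoplus_j(\ZZ/n_j)\chi_j$. They lie in $\Gamma$,
because $\CC(S_i)=\CC(T_i)$. Conversely, if $\chi\in\Gamma$, then $p^*\chi$ is
trivial on the smooth surface $T_0$. By L the map
$\pi_1(T_0)\to\pi_1(p^{-1}U)$ is onto, so $p^*\chi=0$. Hence
\[
   \Gamma=\bigoplus_j(\ZZ/n_j)\chi_j\cong A.
\]

The group $\Br\tV$ consists of the classes in $\Br V^\circ$ which have trivial
residue along every $V_i$. Since $n_j$ divides $b/2$, proposition \ref{prop:open}
gives $\alpha_j\in\Br V^\circ$ and $\rho(\alpha_j)=\chi_j$. Along $V_i$, $i\neq j$,
both entries of $\alpha_j$ are units. Along $V_j$ the residue is the class of
$\bar u^{-1}$, which is trivial by lemma \ref{lem:boundary}. So
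$\alpha_j\in\Br\tV$, and $\rho$ maps $\Br\tV$ onto $\Gamma$.

An element of $\Br\tV\cap\ker\rho$ is the pullback of some $\beta\in\Br U$. The
residue of $\beta$ along $Y_j$ becomes trivial in $\CC(V_j)$. So it is either zero
or the character of the quadratic extension $\CC(V_j)/\CC(Y_j)$. By B1 it is
unramified on $Y_j^\circ$, and so lemma \ref{lem:boundary} excludes the second
possibility. Hence $\beta\in\Br\PP_3=0$, and $\rho\colon\Br\tV\to\Gamma$ is an
isomorphism. \proofend

\section{Applications}

Taking $d=0$ and $g=4$ in theorem \ref{thm:main}, we obtain for every $n$ a
factorial nodal double solid with $b=4n$ and $\Br\tV\cong\ZZ/n$. If $n$ is odd,
then the code of $B$ is zero by (\ref{eq:code}). So the defect and the code can
both vanish while the torsion is arbitrarily large.

\begin{example}
Let $y,r,Q_1,h_0,h_1,h_2$ be general forms of degrees $3,2,3,4,3,2$. Then
\[
   \bigl(r^3-3rh_0+yQ_1\bigr)^2=4\bigl(h_0^3+yh_1^3+y^2h_2^3-3yh_0h_1h_2\bigr)
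\]
is a nodal surface of degree $12$. Its double solid is factorial and has Brauer
group $\ZZ/3$.
\end{example}

Hypersurfaces in $\PP_4$ need no new construction.

\begin{theorem}\label{thm:p4}
Let $A$, $d$ and $b$ be as in theorem \ref{thm:main}. There is a nodal
hypersurface $X\subset\PP_4$ of degree $b$ such that $\Cl X$ has rank $1+d$ and
the blowup $\tilde X$ of its nodes satisfies $\Tors H^3(\tilde X,\ZZ)\cong A$.
\end{theorem}
\proof The equation of $V$ defines a cone in $\PP(1,1,1,1,1,b/2)$. The complement
of its vertex is the total space of a line bundle over $V$. So the smooth locus of
this complement has the same Picard and Brauer groups as $V_{\reg}$. The forms of
degree $b/2$ define a finite morphism on the cone. A general hyperplane section is
given by $u=F(x_0,\ldots,x_4)$. It avoids the vertex and is isomorphic to
$X=\{F^2-QF+N=0\}\subset\PP_4$. As in lemma \ref{lem:interior}, $X$ is nodal.
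Since $h^1(\OO_{\tilde X})=h^2(\OO_{\tilde X})=0$, the group $\Pic X_{\reg}$ is
finitely generated and $\Br X_{\reg}\cong\Tors H^3(\tilde X,\ZZ)$. Now apply lemma
\ref{lem:lefschetz}. \proofend

We return to double solids and ask how many nodes are required for a class of
order greater than $2$.

\begin{proposition}\label{prop:few}
Let $B$ be any nodal surface of even degree $b$ with $\mu<b^3/8$ nodes. Then
$\Br\tV$ is killed by $2$. Hence it is an $\FF$ vector space of dimension
$\dim_{\FF}\oC_B-d$.
\end{proposition}
\proof For large $m$ we have $\binom{mb+2}{3}>\mu\binom{2m+2}{3}$. So there is a
form $F\neq0$ of degree $mb-1$ which has multiplicity at least $2m$ at every node.
Let $\tilde R\subset\tV$ be the ramification surface of $\tV\to\tPP_3$, and let $T$
be an open tubular neighbourhood of $\tilde R$. The functions $x_iF/f^m$ are
regular on $\tV\setminus\tilde R$, so they are bounded on the compact set
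$\tV\setminus T$.

On the smooth threefold $X=V\setminus\{F=0\}\subset\tV$ consider the morphism
\[
   \varphi=(f^m:x_0F:x_1F:x_2F:x_3F)\colon X\longrightarrow\PP_4.
\]
It has finite fibres. Let $L$ be the hyperplane on which the first coordinate
vanishes. The boundedness just noted gives $\varphi^{-1}L_\varepsilon\subset T$ for
small $\varepsilon$. By L, restriction from $X$ to $\varphi^{-1}L_\varepsilon$ is
injective on $H^2$. Therefore a class in $H^2(\tV,\ZZ/n)$ which vanishes on
$\tilde R$ also vanishes on $X$.

Now lift $\alpha\in\Br\tV$ to a class $\theta\in H^2(\tV,\ZZ/n)$. Since $\tau$
fixes $\tilde R$ pointwise, $\theta-\tau^*\theta$ vanishes on $\tilde R$, and hence
on $X$. So $\alpha=\tau^*\alpha$ by B1. On the other hand $\alpha+\tau^*\alpha$ is
the pullback of the corestriction of $\alpha$, which lies in $\Br\tPP_3=0$. Thus
$2\alpha=0$. The last assertion follows from (\ref{eq:code}). \proofend

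A variant of our construction shows that the constant $1/8$ cannot be improved.

\begin{proposition}\label{prop:four}
For every even $b\geq18$ there is a nodal surface of degree $b$ with at most
$b^3/8+3b^2$ nodes such that $\Br\tV$ contains an element of order $4$.
\end{proposition}
\proof Write $b=4m+e$ with $e\in\{2,4\}$. For $i=1,2$ choose general forms
$y_i,a_i,c_i,h_i$ of degrees $e,\ m,\ m-e/2,\ 2m-e$. Put $Y_i=\{y_i=0\}$,
$y=y_1y_2$ and
\begin{align*}
   G_1&=a_1^2-y_1c_1^2+y_2h_1, & N&=-y_1G_1^2-y_2G_2^2,\\
   G_2&=a_2^2-y_2c_2^2+y_1h_2, & Q_0&=4y_1a_1c_1+4y_2a_2c_2.
\end{align*}
Then $\deg y<b/2$. Define $Q$, $f$ and $V$ by (\ref{eq:V}).

We first determine the singularities. Over $U$ the local factors of $N$ are
$\sqrt{y_1}\,G_1\pm\sqrt{-y_2}\,G_2$. The values of $G_1$ and $G_2$ at a point of
$U$ can be varied freely by means of $h_1$ and $h_2$. So $N$ is admissible by
Bertini's theorem, and $\sing S=\{G_1=G_2=0\}\cap U$. By lemma
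\ref{lem:interior}, $B\cap U$ is nodal with at most $b(b-e)^2/8$ nodes.

On $Y_1\cap Y_2$ we have $df=4a_1^4\,dy_1+4a_2^4\,dy_2\neq0$. To treat
$Y_1\setminus Y_2$, put $z=a_2^2+y_2c_2^2$. Then $f=4y_2z^2+y_1\psi$, where
\[
   \psi\equiv4G_1^2+8y_2a_2c_2(4a_1c_1+y_2Q_1)+8y_2h_2(a_2^2-y_2c_2^2)\pmod{y_1}.
\]
The singular points of $B$ on $Y_1\setminus Y_2$ are given by $z=\psi=0$. At the
finitely many points with $a_2=c_2=0$ we have $\psi=4G_1^2\neq0$. The rest of the
curve $\{z=0\}$ is smooth, by Bertini's theorem for $a_2\pm\sqrt{-y_2}\,c_2$, and
$a_2c_2\neq0$ on it. So for general $Q_1$ the form $\psi$ has only simple zeros
there. At these zeros $y_1,z,\psi$ are local coordinates, and $B$ has nodes. Their
number is at most $e\cdot2m\cdot(b-e)$. The same holds on $Y_2\setminus Y_1$. Thus
$B$ is nodal, and
\[
   \mu\leq(b-e)^2(b/8+e)\leq b^3/8+3b^2.
\]

Now consider the class
\[
   \alpha=(\bar y_1,\bar y_2)_4+(\bar y_1\bar y_2,\bar u^2)_4\in\Br\CC(V).
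\]
By B2 it can have a residue only where $y_1$, $y_2$, $u$ or $\ell$ vanishes. Note
that $b+e$ and $b-e$ are divisible by $4$.
\begin{itemize}
\item On $Y_1$ the roots of $u^2-Qu+N$ are $\pm s(a_2\pm sc_2)^2$, where
  $s^2=y_2$. So the preimage of $Y_1$ has function field
  $\CC(Y_1)(\sqrt{\bar y_2})$, and $u=s(a_2+sc_2)^2$ on it. The residue is the
  inverse of $\bar y_2\bar u^2=s^4(a_2+sc_2)^4/\ell^{b+e}$, a fourth power.
\item Over $Y_2$ we have in the same way $u=s(a_1+sc_1)^2$ with $s^2=y_1$. The
  residue is $\bar y_1\bar u^{-2}=\ell^{b-e}/(a_1+sc_1)^4$, a fourth power.
\item Along a component of $\{u=0\}$ the residue is an even power of
  $\bar y_1\bar y_2$. Here $N=0$, so $y_1y_2=-(y_1G_1/G_2)^2$ is a square.
\item Along $\{\ell=0\}$ the residue is
  $\bar y_1^{\,-b-e}\,\bar y_2^{\,e-b}\,\bar u^{4e}$, again a fourth power.
\end{itemize}
Hence $\alpha\in\Br\tV$ and $4\alpha=0$. The class $2\alpha$ is the pullback of
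$(\bar y_1,\bar y_2)_2\in\Br U$. This symbol is nonzero, since its residue
$\bar y_2$ along $Y_1$ is not a square. So $2\alpha\neq0$ by proposition
\ref{prop:open}. \proofend

Propositions \ref{prop:few} and \ref{prop:four} together give the following
result.

\begin{theorem}\label{thm:threshold}
For even $b\geq18$, let $\nu(b)$ be the least number of nodes of a nodal surface
of degree $b$ for which $\Tors H^3(\tV,\ZZ)$ is not killed by $2$. Then
\[
   b^3/8\leq\nu(b)\leq b^3/8+3b^2.
\]
\end{theorem}

If $2A\neq0$, then by propositions \ref{prop:nodal} and \ref{prop:few} the
factorial examples of theorem \ref{thm:main} have, for large $b$, less than twice
the least possible number of nodes. For $3$-torsion and $b\geq12$ divisible by
$6$, the least number of nodes lies between $b^3/8$ and $b^3/6+3b^2$. We have not
determined the exact constant in this case.

\end{document}
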